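\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Generic rigidity of reflection frameworks\\ without forced symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar frameworks that are generic subject to a reflection symmetry and whose motions are allowed to break it. Such frameworks are often rigid and infinitesimally flexible at once, so linearization does not decide their rigidity. We prove that Laman's condition still implies rigidity, for half-turns as well as reflections, and that it characterizes rigidity over the complex numbers. Over the reals, rigidity of reflection frameworks is not a generic property, and we give a combinatorial characterization of the graphs that have a rigid generic one. The main new idea is to degenerate the length equations to a cone in which symmetry-breaking displacements have order one and symmetric displacements have order two.
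\end{abstract}

\section{Introduction}
A \emph{reflection framework} is a planar assembly of \emph{fixed-length bars} and \emph{universal joints} that coincides with its own mirror image. Malestein and Theran \cite{MT12,MT15} characterized the generic ones that are rigid under \emph{forced symmetry}, where only symmetric motions are allowed. A physical structure is under no such obligation. In this paper \emph{every} motion that preserves the bar lengths is allowed, and we ask whether a generic reflection framework can move at all.

\subsection{The algebraic setup and combinatorial model}
A \emph{symmetric graph} is a finite simple graph $G=(V,E)$ together with an involutive automorphism $i\mapsto\bar i$ that fixes no vertex. Edges of the form $i\bar i$ are allowed and are called \emph{inverted}. Let $\tau$ be either the reflection $\operatorname{diag}(-1,1)$ or the half-turn $-I$. A family of plane vectors $z=(z_i)_{i\in V}$ is \emph{symmetric} if $z_{\bar i}=\tau z_i$ for all $i$, and \emph{anti-symmetric} if $z_{\bar i}=-\tau z_i$ for all $i$.

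A symmetric placement $p\in(\R^2)^V$ defines a \emph{reflection framework} or a \emph{half-turn framework} $(G,p)$, according to $\tau$. It is \emph{generic} if the coordinates of one point from each orbit are algebraically independent over $\Q$. The \emph{realization space} $\mathcal R(G,p)$ is the set of all $q\in(\R^2)^V$, symmetric or not, with
\begin{equation}\label{eq:lengths}
\|q_j-q_i\|^2=\|p_j-p_i\|^2\qquad\text{for all } ij\in E .
\end{equation}
The framework is \emph{rigid} if every $q\in\mathcal R(G,p)$ close to $p$ is congruent to $p$, and \emph{flexible} otherwise. We write $\mathcal R_\C(G,p)$ for the complex solutions of \eqref{eq:lengths}. Over $\C$, the form $\iprod{\cdot}{\cdot}$ is bilinear and $\|z\|^2=\iprod zz$.

A graph is \emph{Laman-sparse} if each subgraph on $n'\ge2$ vertices has at most $2n'-3$ edges. Let $r(G)$ be the largest number of edges in a Laman-sparse subgraph of $G$. A graph on $n$ vertices is \emph{Laman-spanning} if $r(G)=2n-3$. For placements that are generic with no symmetry, the rigidity matrix has rank $r(G)$, and the rigid graphs are the Laman-spanning ones \cite{PG27,L70,AR78}.

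\subsection{Main Theorems}
Our first result says that a generic symmetry of order two never creates a degree of freedom.

\begin{theorem}\label{theo:laman}
Let $(G,p)$ be a generic reflection or half-turn framework with $n$ vertices.
\begin{itemize}
\item[(a)] If $G$ is Laman-spanning, then $(G,p)$ is second-order rigid, and hence rigid.
\item[(b)] For every $G$, the dimension of $\mathcal R_\C(G,p)$ at $p$ is exactly $2n-r(G)$. Thus $(G,p)$ is rigid over $\C$ if and only if $G$ is Laman-spanning.
\end{itemize}
\end{theorem}

Over $\R$, symmetry can also remove degrees of freedom. The graph of the cube is not Laman-spanning, yet it has both rigid and flexible generic reflection frameworks (Section~\ref{sec:cube}). Our second result identifies the graphs that have a rigid one. The \emph{completion} $\widehat G$ is obtained from $G$ by turning the parts that are overbraced under forced symmetry into complete graphs; it is defined in Section~\ref{sec:completion}.

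\begin{theorem}\label{theo:real}
A symmetric graph $G$ has a rigid generic reflection framework if and only if its completion $\widehat G$ is Laman-spanning.
\end{theorem}

The conditions in both theorems can be checked in polynomial time.

\subsection{Infinitesimal rigidity and the second-order cone}
Earlier combinatorial results on symmetric frameworks are about the rank of a linear system. Under forced symmetry this rank decides generic rigidity, because a symmetric infinitesimal motion of a generic symmetric framework extends to a finite one \cite{KG99,GF07,S10b}. The rank is known by \cite{MT12,MT15,JKT16}. Without forced symmetry, Schulze \cite{S10a} characterized the generic isostatic reflection and half-turn frameworks, and Schulze and Tanigawa \cite{ST15} the infinitesimally rigid ones.

These results leave rigidity open, since anti-symmetric infinitesimal motions need not extend. They are also plentiful. If $G$ has $2n-3$ edges and $2k+1$ of them are inverted, then counting equations gives $k$ independent non-trivial anti-symmetric infinitesimal motions at \emph{every} symmetric placement (cf.\ \cite{CFGSW09}). Two copies of $K_m$ joined by an inverted matching show that no amount of connectivity removes them \cite{KS18}. Theorem~\ref{theo:laman} shows that, for Laman-spanning graphs, all such motions are blocked at second order. For instance, it combines with \cite{LY82} to show that all $6$-connected generic reflection and half-turn frameworks are rigid. Genericity is needed, since special symmetric placements of Laman-spanning graphs can move \cite{DGL24}. We know of no earlier combinatorial criterion for the rigidity of generic symmetric frameworks that covers the infinitesimally flexible ones.

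To prove Theorem~\ref{theo:laman}, we consider displacements $\eps u+\eps^2v$ with $u$ anti-symmetric and $v$ symmetric. The leading terms of \eqref{eq:lengths} then define a cone, cut out by as many equations as there are edges. We bound its dimension by a Henneberg-type induction. For Theorem~\ref{theo:real} we use the direction networks of \cite{MT12}. Moving a framework within the realization space of its direction network lets us prescribe the signature of a stress energy.

\subsection{Notations and terminology}
We work with the symmetric graph itself, rather than with its colored quotient. The bar notation extends to edges and vertex sets, and a set is \emph{invariant} if it equals its image. After orienting the edges arbitrarily, we write $z_e=z_j-z_i$ for $e=ij$. The rotation through $\pi/2$ is $J$. A vector $z\in\C^2$ is \emph{isotropic} if $\|z\|^2=0$. A non-zero isotropic vector is a multiple of $(1,\pm\sqrt{-1})$, so it is not orthogonal to any non-zero real vector.

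\section{Symmetric Laman graphs}
This section collects the combinatorics we need.

\subsection{Rigid components}
The Laman-sparse edge sets are the independent sets of a matroid with rank function $r$. A \emph{rigid component} of $G$ is a maximal set $X$ of at least two vertices such that $G[X]$ is Laman-spanning. We use the following standard facts \cite{LY82,GSS93}. Two rigid components share at most one vertex. The closure $\cl(G)$ is the union of the complete graphs on the rigid components, and $r(G)=\sum_X(2|X|-3)$.

Let $X$ be a rigid component of a symmetric graph. The set $X\cap\bar X$ has even size, so $X$ is either invariant or disjoint from $\bar X$. In the second case we call it \emph{split}. A \emph{book} on an invariant set $X$ consists of one inverted edge $i\bar i$ and the edges from $i$ and $\bar i$ to all other vertices of $X$. It is symmetric, has $2|X|-3$ edges, and is infinitesimally rigid at a generic symmetric placement.

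\begin{lemma}\label{lemma:basis}
For every symmetric graph $G$ there is a symmetric Laman-sparse graph $B$ on the same vertices with $\cl(B)=\cl(G)$.
\end{lemma}
\begin{proof}
Put a book on each invariant component. For each pair of split components, take a basis of one and its image in the other. The result has closure $\cl(G)$ and $r(G)$ edges.
\end{proof}

\subsection{Removing an orbit of degree three}
The next statement is a variant of the counting step in \cite{S10a}, with any number of inverted edges allowed.

\begin{prop}\label{prop:reduction}
Let $x$ be a vertex of a symmetric graph $G$ whose neighbors are three vertices $a,b,c\ne\bar x$, and let $G'=G-x-\bar x$. If $r(G)=r(G')+6$, then $r(G'+e+\bar e)=r(G')+2$ for some $e\in\{ab,bc,ca\}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:basis} we may assume that $G'$ is Laman-sparse, and then so is $G$. For a subgraph $F$ of $G'$ put $\df(F)=2|V(F)|-|E(F)|$, and let $\df(X)=\df(G'[X])$. This function is modular on subgraphs and is at least $3$ on those with two or more vertices. So adding a rigid component to a subgraph with which it shares two or more vertices does not increase $\df$. If they share $j$ vertices and no edge, then $\df$ changes by $3-2j$.

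Call a non-empty invariant set \emph{dense} if $\df\le4$. Since $G$ is Laman-sparse,
\begin{equation}\label{eq:notall}
\text{no dense set and no rigid component of $G'$ contains all of $a,b,c$.}
\end{equation}

Suppose that the conclusion fails. We claim that each of the three pairs $e$ lies in a dense set or in a split component. This is clear if $e\in\cl(G')$ or $e=\bar e$. Otherwise $G'+e$ and $G'+\bar e$ are sparse, and $G'+e+\bar e$ has a unique circuit. That circuit is invariant and contains $e$ and $\bar e$, so its vertex set is dense.

Choose such a set for each pair. A chosen dense set $X$ and a chosen split component $K$ share exactly one vertex, since otherwise $X\cup K\cup\bar K$ is dense, against \eqref{eq:notall}. Two chosen split components are distinct, again by \eqref{eq:notall}. Each of the four possible cases now contradicts \eqref{eq:notall}.
\begin{itemize}
\item \emph{Three split components.} Their union has $\df\le3+1-1=3$, so it lies in a rigid component.
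\item \emph{One dense set $X$ and split components $K,K'$.} Here $K$ and $K'$ share a vertex, so $K'\ne\bar K$. Thus $X,K,K',\bar K,\bar K'$ have no edges in common. Taking their union in this order gives $\df\le4+1-1+1-1=4$.
\item \emph{Dense sets $X,X'$ and a split component $K$.} The set $X\cap X'$ is invariant and non-empty, so $G'[X]\cup G'[X']$ has $\df\le5$. Each of $K$ and $\bar K$ meets this subgraph in two vertices and no edge. Adding them gives $\df\le3$.
\item \emph{Three dense sets.} Each pairwise intersection has $\df=3$, or else the union of those two sets is dense. If some vertex lies in all three sets, so does its image. Then the three intersections lie in one rigid component, which contains $a,b,c$. Otherwise the intersections are disjoint, and the union of the three sets has $\df\le12-9=3$.\qedhere
\end{itemize}
\end{proof}

\subsection{The reflection-Laman matroid and the completion}\label{sec:completion}
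In this subsection $\tau$ is the reflection. Let $A$ be a non-empty set of edge orbits that meets $k$ vertex orbits. Its \emph{lift} is the graph formed by the edges in these orbits. We call $A$ \emph{balanced} if no connected component of its lift is invariant. Put $f(A)=2k-3$ if $A$ is balanced, and $f(A)=2k-1$ if not.

The \emph{reflection-Laman matroid} is the row matroid of the system $\iprod{p_e}{v_e}=0$, with one row per edge orbit, where $p$ is a generic symmetric placement and the unknown $v$ is symmetric. It is described by the following theorem.

\begin{prop}[\cite{MT12,MT15,JKT16}]\label{prop:forced}
A set $A$ is independent in the reflection-Laman matroid if and only if $|A'|\le f(A')$ for all non-empty $A'\subseteq A$. The rank of $A$ is the minimum of $\sum f(A_i)$ over all partitions of $A$ into non-empty sets $A_i$.
\end{prop}

Let $A$ be a connected component of this matroid on the edge orbits of $G$, with $|A|\ge2$. We call the connected components of its lift \emph{blocks} of $G$. The parts of a minimizing partition are separators, so $A$ has rank $f(A)$. There are therefore two kinds of blocks.
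\begin{itemize}
\item If $A$ is balanced, it has two disjoint blocks. Each is Laman-spanning and in generic position, so it is infinitesimally rigid.
\item If $A$ is not balanced, the only symmetric infinitesimal motions of its lift are translations along the mirror. In particular, it has a single block, which is invariant.
\end{itemize}
The \emph{completion} $\widehat G$ is obtained from $G$ by joining every two vertices that lie in a common block. Independence in the reflection-Laman matroid can be tested in polynomial time \cite{BHMT11}, so $\widehat G$ can be computed in polynomial time.

\section{The second-order cone}
Throughout this section $\tau$ is the reflection or the half-turn, and $p$ is a generic symmetric placement. Vectors other than the $p_i$ are complex unless stated otherwise.

\subsection{Jets and trivial jets}
A \emph{jet} is a family $p_i+\eps u_i+\eps^2v_i$, taken modulo $\eps^3$. We denote it by $\zeta=(u,v)$. Along it, the squared length of any pair $e$ of vertices changes by $2\eps s_e+\eps^2t_e$, where
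\[
s_e=\iprod{p_e}{u_e},\qquad t_e=\|u_e\|^2+2\iprod{p_e}{v_e}.
\]
A jet is \emph{trivial on $X$} if $s_e=t_e=0$ for all pairs $e$ in $X$.

An \emph{isometric jet} is a map $q\mapsto q+\eps U(q)+\eps^2W(q)$ with
\begin{equation}\label{eq:isometric}
U(q)=\theta Jq+\kappa,\qquad W(q)=-\tfrac12\theta^2q+\theta'Jq+\kappa' .
\end{equation}
These are the $2$-jets of curves of isometries through the identity. Composing with one does not change any $s_e$ or $t_e$. If a subframework on $X$ is infinitesimally rigid and $s_e=t_e=0$ on its edges, then $\zeta$ agrees with an isometric jet on $X$. Indeed, we can first compose so that $u=0$ on $X$, and then $v$ is an infinitesimal motion.

A jet is \emph{graded} if $u$ is anti-symmetric and $v$ is symmetric. Graded jets form a space of dimension $2n$, and they satisfy $s_{\bar e}=-s_e$ and $t_{\bar e}=t_e$. The \emph{second-order cone} of $(G,p)$ is
\[
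Z(G)=\{\zeta\text{ graded}: s_e=t_e=0\text{ for all } e\in E\}.
\]
An inverted edge contributes one equation and any other edge orbit contributes two. So $Z(G)$ is cut out by $|E|$ equations. It is invariant under $(u,v)\mapsto(\lambda u,\lambda^2v)$, so each of its irreducible components contains $0$.

The graded isometric jets form a connected $3$-dimensional group $H$, which acts freely on $Z(G)$. For the reflection, $H$ is given by $\kappa_2=\theta'=\kappa'_1=0$. For the half-turn, it is given by $\theta=0$ and $\kappa'=0$.

\subsection{The dimension of the cone}
The main step is the following bound.

\begin{prop}\label{prop:cone}
For every symmetric graph $G$ on $n$ vertices, $\dim Z(G)\le 2n-r(G)$.
\end{prop}

Its proof takes most of this section, so we first record two lemmas and deduce Theorem~\ref{theo:laman}.

\begin{lemma}\label{lemma:closure}
If $\dim Z(G[X])\le3$ for every invariant rigid component $X$ of $G$, then $Z(G)=Z(\cl(G))$.
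\end{lemma}
\begin{proof}
We must show that each $\zeta\in Z(G)$ is trivial on each rigid component $X$. If $X$ is split, the coordinates of its points are algebraically independent, so $G[X]$ is infinitesimally rigid.

Suppose that $X$ is invariant. The group $H$ preserves each irreducible component of $Z(G[X])$ and has $3$-dimensional orbits. Each component contains $0$, so it is the closure of the orbit of $0$. All $s_e$ and $t_e$ vanish on that closure.
\end{proof}

Recall that $(G,p)$ is \emph{second-order rigid} if every real jet, graded or not, with $s_e=t_e=0$ on $E$ has a first-order part that is an infinitesimal isometry. Second-order rigidity implies rigidity \cite{C80,CW96}.

\begin{lemma}\label{lemma:second}
If every real point of $Z(G)$ is trivial on $V$, then $(G,p)$ is second-order rigid.
\end{lemma}
\begin{proof}
Take a real jet with $s_e=t_e=0$ on $E$. Write its first-order part as $u+u'$, with $u$ anti-symmetric and $u'$ symmetric. Both are infinitesimal motions. Thus $(0,u')\in Z(G)$, and $u'$ is an infinitesimal isometry.

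After composing with an isometric jet, we may assume that $u'=0$. Let $v$ be the symmetric part of the resulting second-order term. Averaging the equations $t_e=0$ and $t_{\bar e}=0$ shows that $(u,v)\in Z(G)$. So $u$ is an infinitesimal isometry too.
\end{proof}

\subsection{Proof that Proposition~\ref{prop:cone} implies Theorem~\ref{theo:laman}}
If $G$ is Laman-spanning, then $\cl(G)$ is complete, and (a) follows from the two lemmas.

For (b), fix $\eps\ne0$. Every $q\in(\C^2)^V$ is uniquely of the form $p+\eps u+\eps^2v$ with $(u,v)$ graded. Taking the difference and the sum of the equations \eqref{eq:lengths} for $e$ and $\bar e$ turns that system into
\begin{equation}\label{eq:rescaled}
s_e+\eps^2\iprod{u_e}{v_e}=0,\qquad t_e+\eps^2\|v_e\|^2=0\qquad\text{for all } e\in E .
\end{equation}
At $\eps=0$ these equations define $Z(G)$, and $\zeta=0$ solves them for every $\eps$. The local dimension of the fibers of a morphism is upper semicontinuous. Hence $\dim_p\mathcal R_\C(G,p)\le\dim Z(G)\le2n-r(G)$.

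The reverse inequality holds at every placement, because $\mathcal R_\C(G,p)$ is a fiber of a polynomial map from $\C^{2n}$ whose image has dimension $r(G)$. \eop

\subsection{Extending a jet to a new vertex}
Place a new vertex $x$ at a point $q$, and join it to some old vertices $i$. A jet on the old vertices \emph{extends} to $x$ if there are $u_x,v_x$ with
\begin{equation}\label{eq:extend}
\iprod{q-p_i}{u_x-u_i}=0,\qquad 2\iprod{q-p_i}{v_x-v_i}=-\|u_x-u_i\|^2
\end{equation}
for each neighbor $i$. A graded jet that extends to $x$ also extends to $\bar x$, by symmetry.

Suppose first that $x$ has two old neighbors $a,b$, and that $q$ is not on the line through $p_a$ and $p_b$. Then \eqref{eq:extend} has a unique solution. The inverted edge $x\bar x$ imposes the further condition that
\[
\phi(q,\zeta):=t_{x\bar x}=\|u_x+\tau u_x\|^2+4\iprod{q-\tau q}{v_x}
\]
vanishes.

\begin{lemma}\label{lemma:inverted}
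Let $\zeta$ be a graded jet. If $\phi(q,\zeta)$ vanishes identically in $q$, then $\zeta$ is trivial on $\{a,b,\bar a,\bar b\}$.
\end{lemma}
\begin{proof}
Assume first that $b\ne\bar a$. The line through $p_a$ and $p_b$ is then not $\tau$-invariant. Let $\nu$ be its unit normal, and pick $q_0\ne p_a,p_b$ on it with $\iprod{q_0-\tau q_0}{\nu}\ne0$. Put $q=q_0+\eta\nu$ and let $\eta\to0$.

Subtracting the equations \eqref{eq:extend} for $a$ and $b$ determines the components of $u_x$ and $v_x$ along the line. The equations for $a$ then determine the normal components. We find that $u_x=(\gamma/\eta)\nu+O(1)$, where $\gamma=0$ only if $s_{ab}=0$. Next, the component of $v_x$ along the line is $O(\eta^{-1})$, and
\[
v_x=-\frac{\gamma^2}{2\eta^3}\,\nu+O(\eta^{-2}).
\]
Unless $\gamma=0$, the function $\phi$ has a pole of order three. So $s_{ab}=0$.

Now $u_x$ is bounded. The first computation, applied to $v$ after removing an isometric jet, gives $v_x=(\gamma'/\eta)\nu+O(1)$, where $\gamma'=0$ only if $t_{ab}=0$. As $\phi$ has no pole, $t_{ab}=0$.

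It follows that one isometric jet \eqref{eq:isometric} moves $a$, $b$ and $x$, whatever $q$ is. Substituting it gives
\[
\phi=8\theta\kappa_2q_1+4\kappa_2^2-8\theta'q_1q_2+8\kappa_1'q_1
\qquad\text{or}\qquad
\phi=-4\theta^2\|q\|^2+8\iprod{\kappa'}{q}
\]
for the reflection and the half-turn respectively, where $q=(q_1,q_2)$. In both cases $\phi\equiv0$ says that the isometric jet lies in $H$. It therefore moves $\bar a$ and $\bar b$ as well, which proves the claim.

If $b=\bar a$, we use $H$ to make $u_a=u_{\bar a}=0$, so that $u_x=0$. Solving \eqref{eq:extend} gives $\phi=-(q_1/p_{a,1})^2\,t_{a\bar a}$ for the reflection, and $\phi=-t_{a\bar a}$ for the half-turn. Hence $t_{a\bar a}=0$.
\end{proof}

Now let $x$ have three old neighbors $a,b,c$. By genericity, $p_a,p_b,p_c$ form a non-degenerate real triangle with no right angle. This remains true when two of the three vertices form an orbit. Let $\mathcal U\subset\C^2$ be the complement of nine lines: the three sides, and the six lines through a corner in an isotropic direction. The conic in the next proof is the classical one of Bolker and Roth \cite{BR80}.

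\begin{lemma}\label{lemma:triangle}
Let $\zeta$ be a jet on $\{a,b,c\}$, and let $P$ be the set of $q\in\mathcal U$ at which it extends to $x$.
\begin{itemize}
\item[(i)] If $s_{ab},s_{bc},s_{ca}$ are not all zero, then $P$ is finite.
\item[(ii)] If $\zeta$ is not trivial on $\{a,b,c\}$, then $\dim P\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha_i(q)$ be the barycentric coordinates of $q$. Up to scale, the only linear relation among the vectors $p_i-q$ is $\sum\alpha_i(q)(p_i-q)=0$. After composing with an isometric jet, $u_i=Sp_i+\kappa$ for a symmetric matrix $S$ and a vector $\kappa$ that we are free to choose. The matrix $S$ is zero exactly when $s_{ab}=s_{bc}=s_{ca}=0$.

The first-order equations in \eqref{eq:extend} are solvable if and only if $g(q)=0$, where
\[
g(q)=\sum_i\alpha_i(q)\iprod{p_i-q}{u_i}=\sum_i\alpha_i(q)\iprod{p_i}{Sp_i}-\iprod q{Sq}.
\]
This polynomial vanishes at the three corners. Let $m=\frac12\nabla g$, an affine map with linear part $-S$, and choose $\kappa$ so that $u_i=-m(p_i)$. Since $g$ has degree at most two,
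\begin{equation}\label{eq:polar}
g(q)-g(q')=\iprod{q-q'}{m(q)+m(q')}\qquad\text{for all } q,q'.
\end{equation}
So if $g(q)=0$, the solution is $u_x=m(q)$. The second-order equations are then solvable if and only if $h(q)=0$, where
\[
h(q)=\sum_i\alpha_i(q)\Bigl(\|m(q)+m(p_i)\|^2+2\iprod{p_i-q}{v_i}\Bigr).
\]
Write $m_i=m(p_i)$, and note that $h(p_i)=4\|m_i\|^2$.

Suppose that $S\ne0$ and $P$ is infinite. Then $h$ vanishes on a component of the conic $g=0$ that meets $\mathcal U$.

If the conic is a pair of lines, one of them is a side, say the one through $p_a$ and $p_b$. Our component is the other line, which passes through $p_c$. The vector $m_c$ is a non-zero normal to it, and is isotropic because $h(p_c)=0$. So the line has an isotropic direction and misses $\mathcal U$, a contradiction.

If the conic is irreducible, then all three $m_i$ are non-zero and isotropic. Two of them, say $m_a$ and $m_b$, are parallel. By \eqref{eq:polar}, $m_a+m_b$ is orthogonal to the real vector $p_a-p_b$, so $m_b=-m_a$. Using \eqref{eq:polar} again,
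\[
m_c+m_a\perp p_a-p_c,\qquad m_c-m_a\perp p_b-p_c .
\]
Neither of $m_c\pm m_a$ is zero, since the other would then be a non-zero isotropic vector orthogonal to a side. They are also orthogonal to each other, because $\|m_c\|^2=\|m_a\|^2=0$. So the triangle has a right angle at $p_c$. This contradiction proves (i).

For (ii), it remains to consider $S=0$. Then $u=0$ and $m=0$, and $h/2$ is the polynomial $g$ formed from $v$ in place of $u$. It is non-zero unless $t_{ab}=t_{bc}=t_{ca}=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}
We use induction on $n$, and then on $|E|$. The case $n=0$ is trivial.

\paragraph{Finding a vertex of small degree}
Suppose that $|E|\ge2n$. Choose a symmetric spanning subgraph $G_1$ with $2n-2$ or $2n-1$ edges, and let $B_1$ be given by Lemma~\ref{lemma:basis} for $G_1$. By induction and Lemma~\ref{lemma:closure}, $Z(G_1)=Z(B_1)$. Replacing the edges of $G_1$ by those of $B_1$ changes neither $Z(G)$ nor $r(G)$. It lowers the number of edges, so we are done by induction.

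We may thus assume that $|E|<2n$, so that some vertex $x$ has degree at most three. Put $G'=G-x-\bar x$ and $q=p_x$. The point $q$ is generic over the field generated by the coordinates of $G'$.

By induction and Lemmas~\ref{lemma:basis} and~\ref{lemma:closure}, $Z(G')=Z(B)$ for a graph $B$ with $r(G')$ edges. Counting equations and using the inductive bound, we see that \emph{every} irreducible component of $Z(G')$ has dimension
\[
D=2(n-2)-r(G').
\]

\paragraph{Degree at most two}
Let $k$ be the number of edges of $G$ that meet $\{x,\bar x\}$. They impose $k$ equations on $(u_x,v_x)\in\C^4$. These are independent linear equations for $u_x$, followed by independent linear equations for $v_x$. So $\dim Z(G)=D+4-k$, while $r(G)\le r(G')+k$.

\paragraph{Setting up degree three}
Let $Y$ be the set of neighbors of $x$ other than $\bar x$. The projection $Z(G)\to Z(G')$ is now injective. Put $\delta=r(G)-r(G')-4$. We have to show that
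\[
\dim Z(G)\le D-\delta ,
\]
and this is clear if $\delta\le0$.

Define $G^+$ by adding to $G'$ a complete graph on $Y\cup\bar Y$ if $|Y|=2$, or the triangles on $Y$ and on $\bar Y$ if $|Y|=3$. Attaching $x$ and $\bar x$ to $G^+$ raises the rank by at most $4$. Hence $r(G^+)\ge r(G')+\delta$, and by induction
\begin{equation}\label{eq:base}
\dim Z(G^+)\le D-\delta .
\end{equation}

\paragraph{Degree three with an inverted edge}
Here $|Y|=2$, and only $\delta=1$ needs an argument. By \eqref{eq:base}, every component of $Z(G')$ contains a jet that is not trivial on $Y\cup\bar Y$. By Lemma~\ref{lemma:inverted} and the genericity of $q$, the function $\phi(q,\cdot)$ does not vanish identically on any component. So $\dim Z(G)\le D-1$.

\paragraph{Degree three with no inverted edge}
Here $Y=\{a,b,c\}$ and $\delta\in\{1,2\}$. Let $Z_0=Z(G^+)$, and let $Z_1\subseteq Z(G')$ be defined by $s_{ab}=s_{bc}=s_{ca}=0$. Consider the variety of pairs $(q',\zeta)\in\mathcal U\times Z(G')$ such that $\zeta$ extends to $x$ when $x$ is placed at $q'$.

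By Lemma~\ref{lemma:triangle}, its part over $Z_1\setminus Z_0$ has dimension at most $\dim Z_1+1$. Its part over $Z(G')\setminus Z_1$ has dimension at most $D$. The fiber over the generic point $q$ of the surface $\mathcal U$ is $Z(G)$. Therefore
\[
\dim Z(G)\le\max\{\dim Z_0,\ \dim Z_1-1,\ D-2\}.
\]
Together with \eqref{eq:base}, this settles $\delta=1$.

For $\delta=2$ we also need $\dim Z_1<D$. Take $e$ from Proposition~\ref{prop:reduction}. Suppose that $s_e$ vanishes on a component of $Z(G')$. Cutting that component by $t_e=0$ leaves a non-empty subset of $Z(G'+e+\bar e)$ of dimension at least $D-1$. By induction, however, $\dim Z(G'+e+\bar e)\le D-2$. So $Z_1$ contains no component of $Z(G')$, and the proof is complete. \eop

\section{Real rigidity of reflection frameworks}
From now on $\tau$ is the reflection and all vectors are real. Let $\mathcal P$ be the vector space of symmetric placements. A \emph{symmetric stress} of $(G,p)$ is a vector $\omega\in\R^E$ with $\omega_{\bar e}=\omega_e$ and
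\[
\sum_{e\in E}\omega_e\iprod{p_e}{z_e}=0\qquad\text{for all } z\in\mathcal P .
\]
For generic $p$, these are the linear dependencies in the reflection-Laman matroid.

\subsection{Non-negative stress energies}
We will find a stress that blocks as many anti-symmetric motions as possible. The statement is in the spirit of the existence theorem for generic positive semidefinite stresses in \cite{CGT20}, though the proof is different.

\begin{prop}\label{prop:psd}
Every symmetric graph $G$ has a generic symmetric placement $p$ and a symmetric stress $\omega$ with the following property. Each anti-symmetric infinitesimal motion $u$ satisfies $\sum_e\omega_e\|u_e\|^2\ge0$, with equality only if $u$ restricts to an infinitesimal isometry on every block.
\end{prop}

\subsection{Proof that Proposition~\ref{prop:psd} implies Theorem~\ref{theo:real}}
We treat the two directions in turn.

\paragraph{The Maxwell direction}
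Suppose that $r(\widehat G)<2n-3$, and let $p$ be any generic symmetric placement. Form a graph $G^*$ from $G$ by changing each matroid component with at least two elements. A balanced one is replaced by a basis, and any other by a book on its block.

Each replacement is a basis of the span of that component, in the reflection-Laman matroid of the complete graph on $V$. Since the rank is additive over components, $G^*$ is independent in that matroid. Every block is infinitesimally rigid in $(G^*,p)$. Hence $r(G^*)=r(\widehat G)$, and $\mathcal R(G^*,p)\subseteq\mathcal R(G,p)$ near $p$.

For $p'\in\mathcal P$ near $p$, the space of anti-symmetric infinitesimal motions $u$ of $(G^*,p')$ has constant dimension. So the placements $p'+u$ form a manifold $M$ through $p$. On $M$, the edges $e$ and $\bar e$ have the same squared length $\|p'_e\|^2+\|u_e\|^2$. Thus the edge lengths define a map from $M$ to a space with one coordinate per edge orbit of $G^*$.

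This map is a submersion at $p$, because $G^*$ is independent. Its fiber through $p$ is a manifold inside $\mathcal R(G^*,p)$, and its tangent space consists of all infinitesimal motions of $(G^*,p)$. The dimension of the fiber is at least $2n-r(G^*)>3$. So $(G,p)$ is flexible.

\paragraph{The Laman direction}
Suppose that $\widehat G$ is Laman-spanning. Take $p$ and $\omega$ from Proposition~\ref{prop:psd}, and let $(u,v)$ be a real point of $Z(G)$. Then
\[
0=\sum_e\omega_et_e=\sum_e\omega_e\|u_e\|^2 ,
\]
so $u$ is an infinitesimal isometry on each block.

On an invariant block we may use $H$ to make $u=0$. Then $v$ is a symmetric infinitesimal motion of the block, and hence a translation. The other blocks are infinitesimally rigid. So $(u,v)$ is trivial on every block, and lies in $Z(\widehat G)$. By Proposition~\ref{prop:cone} and Lemma~\ref{lemma:closure}, it is trivial on $V$. Lemma~\ref{lemma:second} now shows that $(G,p)$ is rigid. \eop

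\subsection{Quadratic forms on a hyperplane arrangement}
Let $\mu_e$ be finitely many non-zero linear forms on a real vector space $L$, and let $w_e$ be real numbers. For $p\in L$ outside the hyperplanes $\mu_e=0$, define a quadratic form on $L$ by
\begin{equation}\label{eq:Q}
Q_p(y)=\sum_e w_e\frac{\mu_e(y)^2}{\mu_e(p)} .
\end{equation}
Let $\varrho$ be the largest rank of $Q_p$ as $p$ varies.

\begin{lemma}\label{lemma:signature}
If $\varrho_++\varrho_-=\varrho$ with $\varrho_\pm\ge0$, then $Q_p$ has signature $(\varrho_+,\varrho_-)$ on a non-empty open set of $p$.
\end{lemma}
\begin{proof}
We use induction on $\dim L$. We may assume that $\varrho>0$ and, after merging terms, that no two of the $\mu_e$ are proportional.

Choose a $\varrho$-dimensional subspace $W$ on which some $Q_p$ is non-degenerate. The function $p\mapsto\det(Q_p|_W)$ is rational, non-zero and homogeneous of negative degree. So it has a pole along some hyperplane $L'=\ker\mu_e$, and $w_e\ne0$.

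Let $Q'_p$ be the sum of the other terms in \eqref{eq:Q}. The term of $e$ has rank one, so the residue at the pole is a non-zero multiple of $\det(Q'_p|_{W\cap L'})$. Thus the forms $Q'_p|_{L'}$ with $p\in L'$, which again have the shape \eqref{eq:Q}, have largest rank at least $\varrho-1$.

Say that $\varrho_+>0$; the other case is the same with signs reversed. By induction there is a point $p'\in L'$ such that $Q'_{p'}$ has signature $(\varrho_+-1,\varrho_-)$ on some subspace of $L'$. Move $p'$ slightly off $L'$, to the side where $w_e/\mu_e$ is large and positive. On the span of that subspace and one vector outside $L'$, the form $Q_p$ now has signature $(\varrho_+,\varrho_-)$. This is an open condition, and the rank of $Q_p$ cannot exceed $\varrho$.
\end{proof}

\begin{lemma}\label{lemma:kernel}
Assume that $\sum_ew_e\mu_e=0$ and that $Q_p$ has rank $\varrho$. Let $y\in\ker Q_p$, and put $\lambda_e=\mu_e(y)/\mu_e(p)$. Then the sum of $w_e\mu_e(p)$ over each level set of $\lambda$ is zero.
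\end{lemma}
\begin{proof}
The form $Q_p$ is the Hessian of $F=\sum_ew_e\mu_e\log|\mu_e|$, and its rank is constant near $p$. It is classical that the kernels of such a Hessian are tangent to a foliation with affine leaves \cite{HN59}. To see this, let $y_1,y_2$ be local fields of kernel vectors. Differentiating $Q(y_1,\cdot)=0$ in any direction and evaluating on $y_2$ gives $D^3F(\cdot,y_1,y_2)=0$. Differentiating it along $y_2$ then shows that $\partial_{y_2}y_1$ is in the kernel.

It follows that $y\in\ker Q_{p+\eta y}$ for small $\eta$. Pairing $y$ with $p$ in this form gives
\[
\sum_e w_e\mu_e(p)\frac{\lambda_e}{1+\eta\lambda_e}=0 .
\]
Uniqueness of partial fractions proves the claim for each non-zero level. The level $0$ follows from $\sum_ew_e\mu_e(p)=0$.
\end{proof}

\subsection{Splitting a stress}
A \emph{parallel redrawing} of $(G,p)$ is a $y\in\mathcal P$ with $y_e=\lambda_ep_e$ for some scalars $\lambda_e=\lambda_{\bar e}$. Since $J$ anti-commutes with $\tau$, the map $u\mapsto Ju$ identifies anti-symmetric infinitesimal motions with parallel redrawings (cf.\ \cite{ST15}). The next proof differentiates with respect to the generic placement, as in \cite{C05}.

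\begin{lemma}\label{lemma:split}
Let $p$ be generic, let $y$ be a parallel redrawing, and let $E_1,\dots,E_k$ be the level sets of its scalars $\lambda_e$. Let $\omega$ be a symmetric stress with $\sum_{e\in E_j}\omega_e\|p_e\|^2=0$ for every $j$. Then the restriction of $\omega$ to each $E_j$ is a symmetric stress.
\end{lemma}
\begin{proof}
For $z\in\mathcal P$ put $d_jz=(z_e)_{e\in E_j}$, and let $D_j=d_j\mathcal P$. Consider the linear map
\[
\Psi_p:\mathcal P\times\R^k\to D_1\oplus\dots\oplus D_k,\qquad (z,\xi)\mapsto(d_jz-\xi_j\,d_jp)_j .
\]
Its kernel contains $(y,\lambda)$, where $\lambda_j$ is the value of $\lambda$ on $E_j$. As $p$ is generic, the rank of $\Psi$ is constant near $p$. So $(y,\lambda)$ extends to a smooth family of kernel vectors. Differentiating this family in a direction $z\in\mathcal P$ shows that $(\lambda_j\,d_jz)_j$ lies in the image $I$ of $\Psi_p$.

The space $I$ is spanned by the vectors $(d_jz)_j$ together with the vectors $d_jp\in D_j$. It is therefore invariant under the operator that multiplies $D_j$ by $\lambda_j$. The $\lambda_j$ are distinct, so $I$ is the direct sum of its projections to the $D_j$. These projections are onto, so $I=\bigoplus_j D_j$.

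By hypothesis, the functional $(\xi_e)_{e\in E}\mapsto\sum_e\omega_e\iprod{p_e}{\xi_e}$ vanishes on both kinds of spanning vectors of $I$. It thus vanishes on each $D_j$, which is the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:psd}}
Start from any generic symmetric placement $p^0$.

\paragraph{Choosing the stress}
Let $A$ be a set of edge orbits that is not a union of matroid components. Some circuit meets both $A$ and its complement, and the restriction of its stress to $A$ is not a stress. So the symmetric stresses whose restriction to $A$ is a stress form a proper subspace. Choose a symmetric stress $\omega^0$ of $(G,p^0)$ outside these finitely many subspaces.

\paragraph{Choosing the placement}
Let $L$ be the space of parallel redrawings of $p^0$, that is, the realization space of its direction network. Define $\mu_e$ on $L$ by $y_e=\mu_e(y)p^0_e$, and put $w_e=\omega_e^0\|p_e^0\|^2$. Then $\sum_ew_e\mu_e=0$, because $\omega^0$ is a stress.

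Since $p^0\in L$, no non-zero polynomial over $\Q$ in the coordinates of $\mathcal P$ vanishes on $L$. So almost every point of $L$ is a generic symmetric placement. By Lemma~\ref{lemma:signature}, there is a generic $p\in L$ at which $Q_p$ is positive semidefinite of rank $\varrho$.

The parallel redrawings of $p$ are again the points of $L$. Put $\omega_e=\omega_e^0/\mu_e(p)$. Then $\omega_ep_e=\omega_e^0p_e^0$. So $\omega$ is a symmetric stress of $(G,p)$, and it restricts to a stress only on unions of matroid components.

\paragraph{The energy and its kernel}
Let $u$ be an anti-symmetric infinitesimal motion, and let $y=Ju\in L$. Then
\[
\sum_e\omega_e\|u_e\|^2=Q_p(y)\ge0 .
\]
If equality holds, then $y\in\ker Q_p$. We have $y_e=\lambda_ep_e$ with $\lambda_e=\mu_e(y)/\mu_e(p)$, and $w_e\mu_e(p)=\omega_e\|p_e\|^2$. By Lemmas~\ref{lemma:kernel} and~\ref{lemma:split}, $\omega$ restricts to a stress on each level set of $\lambda$.

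Hence $\lambda$ is constant on each matroid component. Blocks are connected, so on each block $y$ is a dilation of $p$ followed by a translation. This means that $u$ is an infinitesimal isometry there. \eop

\subsection{Rigidity is not a generic property}\label{sec:cube}
Let $G$ be the graph of the cube, viewed as two $4$-cycles joined by four inverted edges. Its eight edge orbits form a circuit of the reflection-Laman matroid, so $\widehat G=K_8$. By Theorem~\ref{theo:real}, $G$ has a rigid generic reflection framework, although $r(G)=12<13$.

In the proof above, $\dim L=4$, and $\ker Q_p$ is spanned by $p$ and the translation along the mirror. So $\varrho=2$, and Lemma~\ref{lemma:signature} also gives a generic $p$ at which $Q_p$ has signature $(1,1)$. For this $p$, choose $u$ with $Q_p(Ju)=0$ and $Ju\notin\ker Q_p$.

As $\omega$ is the only symmetric stress up to scale, there is a $v$ with $(u,v)\in Z(G)$. The equations of $Z(G)$ have independent differentials at this point. Indeed, the four equations $s_e=0$ are independent, varying $v$ reaches every change of the $t_e$ orthogonal to $\omega$, and varying $u$ within $JL$ changes $\sum_e\omega_et_e$. The implicit function theorem now solves \eqref{eq:rescaled} near $(u,v)$ for small real $\eps$. So this generic reflection framework is flexible.

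\subsection{Remarks}
The hypotheses of Theorem~\ref{theo:laman} cannot simply be relaxed. With two perpendicular mirrors, $K_{4,4}$ gives Bottema's mechanism (see \cite{JKT16}). In dimension three, Bricard's line-symmetric octahedra move. A joint at the center of a half-turn must also be excluded. For an example, pin three symmetric rigid bodies together at the center, and add an orbit $x,\bar x$ in which $x$ has one bar to each body. The graph is Laman-spanning, but the framework has a symmetric motion.

Three questions are not settled here. We do not know whether Theorem~\ref{theo:laman} holds when joints may lie on the mirror. We have not proved an analogue of Theorem~\ref{theo:real} for half-turns. Finally, if $\widehat G$ is Laman-spanning and $G$ is not, our theorems give a generic reflection framework that is rigid over $\R$ and show that all of them are flexible over $\C$. We do not know whether, as for the cube, there is always one that is flexible over $\R$.

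\end{document}
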